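\documentclass[aps,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{On the pitchfork and Hopf bifurcations behind time-reversal symmetry
breaking in pulse-pumped passive Kerr resonators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove, without numerical input, that a symmetric pump pulse produces
spontaneous temporal symmetry breaking in the Lugiato-Lefever model. For
short pulses and every detuning $\Delta\ge 2/\sqrt5$, which includes the
experimental value $0.92$, we construct a closed pitchfork loop of asymmetric
states. For pulses of any fixed duration and large detuning, we prove that the
cavity soliton passes through a fold, a supercritical pitchfork and a
supercritical Hopf bifurcation. These create, in turn, stable symmetric states,
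stable asymmetric states and stable asymmetric oscillations. The sequence is
the same for all smooth, strictly log-concave pulses. The gaps between the
thresholds and the oscillation frequency are given at leading order in terms of
one constant, $\pi^2/4-8/\pi^2$. We also obtain the pump level at which solitons
are trapped, and the largest pump slope on which the trapping is stable.
\end{abstract}

\maketitle

\section{Introduction}

A symmetric system need not settle into a symmetric state. Such spontaneous
symmetry breaking (SSB) occurs throughout nonlinear optics, in conservative and
dissipative settings alike~\cite{Malomed}. In driven cavities the state that
loses stability is rarely known in closed form, so the existence and the type of
the bifurcation are usually decided by computation.

This is the case for the experiment of Xu and Coen~\cite{XuCoen}, in which a
fiber ring pumped by time-symmetric pulses emits asymmetric ones within a window
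of pump powers. The experiment is described by the Lugiato-Lefever (LL)
equation~\cite{LL}
\begin{equation}
E_z=\left[-1+i(|E|^2-\Delta)+i\partial_\tau^2\right]E+S(\tau),
\qquad S(\tau)=\sqrt X\,g(\tau/T_0).
\label{LL}
\end{equation}
Here $\Delta$ is the detuning, and $X$, $T_0$ and $g$ are the peak power, duration
and shape of the pump. Rossi, Carretero-Gonz\'alez, Kevrekidis and
Haragus~\cite{Rossi} studied $g(s)=e^{-s^2}$, $\Delta=0.92$, $T_0=2.3$. They found a
pitchfork loop and a Hopf point, and reduced the dynamics near the two pitchforks
to a center manifold. The eigenvalue crossings on which that reduction rests, and
its coefficients, were obtained numerically.

Later, Hendry {\it et al.}~\cite{Hendry} found numerically that a soliton under a
wide pump pulse is trapped where $S$ equals a value $S_c$ that depends only on
$\Delta$. This value is a zero of a numerically computed drift
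coefficient~\cite{Erkintalo,Murdoch}. For large $\Delta$ it approaches the classical
existence threshold $\sqrt{8\Delta}/\pi$~\cite{KaupNewell,Barashenkov}. Dolinina
{\it et al.}~\cite{Dolinina} showed, by formal asymptotics and simulation, that
coupling between the fold mode and the soliton position causes a Hopf bifurcation
when the pump is desynchronized. Pumps concentrated at one or two points were
considered in Refs.~\cite{Cardoso,Santos}.

On the rigorous side, Bengel~\cite{Bengel} proved the stability of solitons under a
constant pump. Pinning by an inhomogeneous drift was treated in Ref.~\cite{BPR}.
Closest to our work is that of Bengel and de Rijk~\cite{BdR}, who construct pulses
under weak damping and weak periodic forcing, and decide their stability under a
nondegeneracy condition. That condition fails at the symmetry breaking point.
Moreover, for a real pump their criterion makes every pulse located on a slope of
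the (soliton-averaged) pump unstable. The bifurcation and the stable asymmetric
states thus lie beyond that order of perturbation theory. To our knowledge, neither
has been proved to exist for Eq.~(\ref{LL}).

Our aim is to supply such proofs, by two complementary methods. For short pulses we
glue together two solutions of the unpumped equation, as is customary for point
defects. For large detuning we use a Lyapunov-Schmidt reduction about the
nonlinear Schr\"odinger soliton, together with the Hamiltonian structure of the
linearization, as in Refs.~\cite{Bengel,BdR}. We carry it to the next order at the
degenerate point, uniformly in the pump width.

Section~\ref{secModel} states the results. The pitchfork loop is constructed in
Sec.~\ref{secShort}, and the large detuning regime is analyzed in
Sec.~\ref{secLocal}. Section~\ref{secConclusion} lists what remains open.

\section{The Full Model: Equilibria and Their Bifurcations}
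\label{secModel}

Throughout, $g$ is even, positive and smooth, all its derivatives are bounded, and
\[
(\ln g)''<0,\qquad g(s)=1-s^2+\Oo(s^4).
\]
Then $g(s)\le Ce^{-c|s|}$ for some $C,c>0$. Gaussian and hyperbolic secant pulses
are examples. Steady states are decaying solutions of
\begin{equation}
E''=(\Delta-i-|E|^2)E+iS,
\label{steady}
\end{equation}
and they are called symmetric if they are even.

We view Eq.~(\ref{LL}) as a smooth semilinear flow on $H^1(\mathbb R)$, and
``stable'' means asymptotically stable in that space. We use the following standard
facts~\cite{Carr}. Suppose that the linearized semigroup at a steady state decays
exponentially on an invariant complement of a finite-dimensional invariant subspace.
The state is stable if all eigenvalues on that subspace have $\re\lambda<0$, and
unstable if one has $\re\lambda>0$. In the remaining case there is a locally attracting
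center manifold, of any prescribed finite smoothness, on which the usual pitchfork
and Hopf theorems apply.

\medskip
\noindent{\bf Result 1 (pitchfork loop).}
{\it Let $\Delta\ge2/\sqrt5\approx0.894$. For all sufficiently small $T_0$ there are a
smooth curve of symmetric steady states $(X,E)$ and a continuous arc of asymmetric
steady states that joins two distinct points of this curve. The arc and its mirror
image form a closed loop. Between the two points, the curve contains states that have
a positive eigenvalue with an odd eigenfunction.}
\medskip

For the second result, let $\phi(y)=\sqrt2\,\mathrm{sech}\,y$ and
\begin{equation}
\epsilon=\frac1\Delta,\qquad \delta=\frac1{T_0\sqrt\Delta},\qquad
M(\xi)=\int g\big(\delta(y+\xi)\big)\phi(y)\,dy,\qquad
m=\frac{4M'}{M},\qquad \mu=\frac m\epsilon .
\end{equation}
We consider states $E=\sqrt\Delta\,[\phi(\sqrt\Delta\,\tau-\xi)+\Oo(\epsilon)]$. They
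are centered at $\tau_c=qT_0$, where $q=\delta\xi$. Thus $\delta$ is the ratio of the
soliton width to the pump width, and $\mu$ measures the pump slope at the soliton.

\medskip
\noindent{\bf Result 2 (fold, pitchfork and Hopf points).}
{\it Fix any $\delta_0,q_0>0$. There is a continuous function $\kappa(\delta)>0$, with
\begin{equation}
\kappa=\kappa_0+\Oo(\delta^2),\qquad \kappa_0=\frac{\pi^2}{4}-\frac{8}{\pi^2}\approx1.657,
\label{kappa0}
\end{equation}
such that the following holds for all sufficiently large $\Delta$, uniformly in
$0<\delta\le\delta_0$.

(a) A curve of symmetric states has a fold at $X_F$ and a supercritical pitchfork at
$X_P$, where
\begin{equation}
X_F=\frac{16\Delta}{M(0)^2}\,[1+\Oo(\epsilon^2)],\qquad
\frac{X_P}{X_F}=1+\kappa^2\epsilon^2+\Oo(\epsilon^4).
\label{XFP}
\end{equation}
Its states are stable between these two points and unstable beyond either.

(b) The asymmetric branch extends over $0<|q|\le q_0$. Along it $X$ and $|\mu|$ increase
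strictly with $|q|$, and
\begin{equation}
X=X_P\,[M(0)/M(\xi)]^2\,[1+\Oo(\epsilon^2q^2)].
\label{Xq}
\end{equation}

(c) The asymmetric states are stable for $|\mu|<\mu_H$ and unstable for $|\mu|>\mu_H$,
where $\mu_H=2\sqrt{\kappa(\kappa+2)}+\Oo(\epsilon)$. The branch reaches $\mu_H$
whenever $T_0/\sqrt\Delta$ is below a positive constant. At $|\mu|=\mu_H$ a
supercritical Hopf bifurcation, of frequency $\Omega=\sqrt{2\kappa}+\Oo(\epsilon)$,
creates orbitally stable asymmetric periodic solutions.}
\medskip

For fixed $T_0$, such as $T_0=2.3$, we insert
$M=\sqrt2\pi\,[g(q)+\pi^2\delta^2g''(q)/8+\Oo(\delta^4)]$ and its derivative. Writing
$X_H$ for the Hopf point, we obtain
\begin{equation}
X_F=\frac{8\Delta}{\pi^2}+\frac4{T_0^2}+\Oo(\epsilon),\qquad
X_P-X_F=\frac{8\kappa_0^2}{\pi^2\Delta}+\Oo(\epsilon^2),\qquad
X_H-X_P=\frac{\kappa_0(\kappa_0+2)}{\pi^2}\,T_0^2+\Oo(\epsilon).
\end{equation}
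For wide pumps we will also find that, along the whole asymmetric branch,
\begin{equation}
S(\tau_c)^2=X_F\left[1+\kappa_0^2\epsilon^2+\Oo(\epsilon^4+\delta^2)\right],
\label{Sc}
\end{equation}
where $X_F$ is independent of $g$ and $T_0$ to the same accuracy. This proves the
trapping law of Ref.~\cite{Hendry} to that order. As an indication only, setting
$X_F\approx8\Delta/\pi^2$ and $\Delta=4$ gives $S_c\approx1.95$, against the value $1.98$
reported there. The law has a limit of validity, however. Since
$\mu=\sqrt2\pi S'(\tau_c)[1+\Oo(\epsilon^2+\delta^2)]$, the trapped soliton is stable only
up to the slope
\begin{equation}
|S'(\tau_c)|=\frac{\sqrt{2\kappa_0(\kappa_0+2)}}{\pi}+\Oo(\epsilon+\delta^2)\approx1.108 .
\end{equation}

Result 1 contains the experimental detuning, and Result 2 the experimental duration.
Neither is claimed to contain the pair $(\Delta,T_0)=(0.92,2.3)$.

\section{Short Pump Pulses}
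\label{secShort}

\subsection{Preliminaries}

Outside a short pump pulse the field nearly solves $u''=(\Delta-i-|u|^2)u$. Write
$\sqrt{\Delta-i}=k_1-ik_2$ with $k_1,k_2>0$. Let $u$ be the solution with
$u\sim e^{(k_1-ik_2)\tau}$ as $\tau\to-\infty$. The quantities $\rho=|u|^2$,
$J=-\mathrm{Im}(u^*u')$ and $H=|u'|^2-\Delta\rho+\rho^2/2$ satisfy
\[
J'=\rho,\qquad H'=2J,\qquad \rho''=2H+4\Delta\rho-3\rho^2 .
\]
Since $\rho\le H+C$, the solution is global. Since $J>0$, it has no zeros. Moreover
$H\to\infty$, so {\it $\rho$ is unbounded}: a bounded $\rho$ would have $\rho''\to\infty$.

We claim that {\it $\rho'$ is negative somewhere if $\Delta\ge2/\sqrt5$}. This
hypothesis is equivalent to
\[
\gamma\equiv k_2^2/k_1^2=(\Delta+\sqrt{1+\Delta^2})^{-2}\le1/5 .
\]
Put $u'/u=k_1x-ik_2v$ and $r=\rho/k_1^2$, so that $v>0$. With a dot denoting
$d/d(k_1\tau)$ in this subsection,
\begin{equation}
\dot x=-n,\qquad \dot v=2(1-xv),\qquad \dot r=2xr,\qquad
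n\equiv r+x^2-\gamma v^2-1+\gamma .
\label{ric}
\end{equation}
We must show that $x$ becomes negative. Our orbit is the unstable manifold of
$(x,v,r)=(1,1,0)$. With $t=1-x$, it starts as $v=1+t/2+\Oo(t^2)$, $n=2t+\Oo(t^2)$.
Equation~(\ref{ric}) gives $\dot n=2x(1-x^2)+2\gamma(3xv^2-2v-x)$. While $n>0$ we may
regard $v$ as a function of $x$, and then
\begin{equation}
n^2=(1-x^2)^2+4\gamma I,\qquad I=\int_x^1\big(3sv^2-2v-s\big)\,ds,\qquad
\frac{dv}{dt}=\frac{2(1-xv)}{n}.
\end{equation}
We show that the bounds
\begin{equation}
v<\frac{8}{3+5x}\quad(\tfrac1{16}\le x<1),\qquad
v>1+\tfrac49t\quad(\tfrac14\le x<1),
\label{corr}
\end{equation}
which hold for small $t$, persist together with $n>0$. Assume that they hold down to the
current value of $x$.

Let first $x\ge1/4$. Since $sv\le1$, the integrand of $I$ is at most $v-s\le3(1-s)$. Hence
$n^2\le5.2\,t^2$ and $n<5t/2$. The integrand increases with $v$ for $v\ge1/(3s)$, and
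$1+\frac49(1-s)\ge1/(3s)$ on $[\frac14,1]$. Therefore
\[
I\ge-\tfrac19t^2-\tfrac{56}{81}t^3-\tfrac4{27}t^4\ge-\tfrac{77}{108}t^2,\qquad
n^2\ge t^2\left[(1+x)^2-\tfrac{77}{135}\right].
\]
For $1/16\le x\le1/4$ we continue the integral using $3sv^2-2v\ge-1/(3s)$, and find
\[
n^2\ge\tfrac{157}{240}-\tfrac85x^2+\tfrac4{15}\ln4x>0.278 ,
\]
because the middle expression increases with $x$ there. In both ranges it follows that
$n>\frac3{20}\,t\,(3+5x)$.

At a first contact with the upper bound in Eq.~(\ref{corr}) we would have
$dv/dt=6t/[(3+5x)n]<40/(3+5x)^2$, which is less than the slope of that bound. At a first
contact with the lower bound we would have $dv/dt=2t(1-\frac49x)/n>\frac49$. Both are
impossible. The orbit therefore reaches $x=1/16$ with $v<2.42$ and $n>0.52$.

Suppose that $x\ge0$ from then on. Then $r$ does not decrease and $\dot v\le2$. After a
further time $s$, the definition of $n$ gives $n\ge0.516-\frac45(2.42\,s+s^2)$.
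Integrating up to $s=1/4$ yields
\[
x\le0.0625-0.129+0.0605+0.0042<0 .
\]
This contradiction proves the claim.

\subsection{Bifurcation analysis by matching}

Choose $y_*$ with $\rho'(y_*)<0$. The function $\rho$ is unbounded, and it tends to zero
with $\rho'>0$ at $-\infty$. We can therefore choose $y_-<y_*<y_+$ such that
\begin{equation}
\rho'(y_\pm)>0,\qquad \rho(y_-)<\rho(y)<\rho(y_+)\ \text{ for } y_-<y<y_+,\qquad
\max_{y\le y_-}\rho<1 .
\label{box}
\end{equation}

Let $\alpha=\int S\,d\tau$ replace $X$ as the parameter, and let $(y,\varphi,\alpha)$
range over a compact set. We solve Eq.~(\ref{steady}) on $\tau\le0$ in the form
$E=u_0+D$, with $u_0=e^{i\varphi}u(\tau+y)$ and
\[
D(\tau)=\int_{-\infty}^\tau(\tau-s)\left[\mathcal N(u_0+D)-\mathcal N(u_0)+iS\right]ds,
\qquad \mathcal N(u)=(\Delta-i-|u|^2)u .
\]
In the norm $\sup e^{-c\tau/T_0}|D|$, the source term is $\Oo(T_0)$ and the Lipschitz
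constant is $\Oo(T_0^2)$. For small $T_0$ we thus get a solution $E(\tau;y,\varphi,\alpha)$
that is real analytic in its parameters. It satisfies
\begin{equation}
E(0)=e^{i\varphi}u(y)+\Oo(T_0),\qquad E'(0)=e^{i\varphi}u'(y)+i\alpha/2+\Oo(T_0),
\label{shoot}
\end{equation}
and these estimates may be differentiated in the parameters.

Let $E_j=E(\cdot\,;y_j,\varphi_j,\alpha)$, and join $E_1(\tau)$ for $\tau\le0$ to
$E_2(-\tau)$ for $\tau\ge0$. The outcome is a steady state exactly when
\begin{equation}
\arg E_1(0)=\arg E_2(0),\qquad E_1'(0)+E_2'(0)=0,\qquad |E_1(0)|^2=|E_2(0)|^2 .
\label{match}
\end{equation}
At $T_0=0$, with $\theta$ the common argument, the second condition reads
\[
e^{i\theta}\sum_{j=1,2}|u(y_j)|\,\big[k_1x(y_j)-ik_2v(y_j)\big]=-i\alpha .
\]
The sum is nonzero because $v>0$. It therefore determines $\alpha>0$ and $\theta$ (modulo
$2\pi$) uniquely and nondegenerately. By the implicit function theorem, for small $T_0$
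the first two conditions in Eq.~(\ref{match}) determine $(\varphi_1,\varphi_2,\alpha)$ as
analytic functions of $(y_1,y_2)$ near the square $[y_-,y_+]^2$. By uniqueness, these
functions respect the exchange $1\leftrightarrow2$. The last condition is then
antisymmetric and takes the form
\[
(y_1-y_2)\,\Psi(y_1,y_2)=0,\qquad
\Psi=\frac{\rho(y_1)-\rho(y_2)}{y_1-y_2}+\Oo(T_0),
\]
with $\Psi$ analytic.

The diagonal $y_1=y_2$ is a curve of symmetric states. The two tails of $|E|$ are
asymptotic to $e^{k_1(y_j-|\tau|)}$. Hence distinct pairs give distinct states, and zeros
of $\Psi$ off the diagonal give asymmetric states. By Eq.~(\ref{box}), $\Psi>0$ on the two
outer sides of the triangle $y_-\le y_1\le y_2\le y_+$, whereas $\Psi(y_*,y_*)<0$. The zero
set of $\Psi$ is a finite graph, by analyticity, and it separates $(y_*,y_*)$ from those
sides. It therefore contains an arc that lies off the diagonal except for its two ends,
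which are on opposite sides of $y_*$. This is the arc in Result 1.

It remains to find the unstable eigenvalue. Linearize about the symmetric state
$y_1=y_2=y$, and take $\lambda\ge0$. The solutions of the eigenvalue equation that decay at
$-\infty$ form a real plane, which depends continuously on $(\lambda,y)$. Choose a
continuous basis, and let $\mathcal D(\lambda,y)$ be the determinant of its values at
$\tau=0$. The zeros of $\mathcal D$ are the eigenvalues with odd eigenfunctions. At
$\lambda=0$ we take the basis $\partial_yE,\partial_\varphi E$, so that Eq.~(\ref{shoot})
gives $\mathcal D(0,y)=\rho'(y)/2+\Oo(T_0)$.

The $L^2$ energy identity shows that every eigenvalue obeys $\re\lambda\le\sup|E|^2-1$.
By Eq.~(\ref{box}), $\mathcal D(\lambda,y_-)>0$ for all $\lambda\ge0$. By continuity in $y$,
it follows that $\mathcal D(\lambda,y)>0$ for all $y$ when $\lambda$ is large. Since
$\mathcal D(0,y)<0$ near $y_*$, those states have a positive eigenvalue. This proves
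Result 1.

\section{Local Bifurcation Analysis at Large Detuning}
\label{secLocal}

\subsection{Reduced equations}

Let $L_+=-\partial_y^2+1-3\phi^2$, $L_-=-\partial_y^2+1-\phi^2$, $\chi=-\frac12(y\phi)'$, and
$\ip ab=\int ab\,dy$. We will use
\begin{gather*}
L_-\phi=L_+\phi'=0,\quad L_+\phi=-2\phi^3,\quad L_+\chi=\phi,\quad
L_-\phi'=2\phi^2\phi',\quad L_-(y\phi)=-2\phi',\\
\ip\phi\phi=4,\quad \ip{\phi'}{\phi'}=\tfrac43,\quad \ip\phi\chi=-1,\quad
\textstyle\int\phi=\int\phi^3=\sqrt2\pi,\quad \int y^2\phi=\sqrt2\pi^3/4 .
\end{gather*}
Orthogonally to their kernels, $L_\pm$ have bounded inverses from $C_b$ to $C_b^2$, and
also between the corresponding spaces with polynomial weights.

With $y=\sqrt\Delta\,\tau-\xi(z)$, we set
\begin{equation}
E=\sqrt\Delta\,(U+i\epsilon W),\qquad U=\phi+\epsilon^2P,\qquad W=\vartheta(z)\phi+Q,\qquad
\ip P{\phi'}=\ip Q\phi=0 .
\label{ansatz}
\end{equation}
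A dot now denotes $\partial_z$ at fixed $y$. Define
$\mathcal T=\partial_z+1-\dot\xi\partial_y$ and
\begin{align*}
N_1&=\mathcal TP+(2\phi P+\epsilon^2P^2+W^2)W, & R&=\ip\phi{N_1},\\
N_2&=UW^2-\mathcal TW+\epsilon^2(3\phi+\epsilon^2P)P^2, & \Gamma&=\ip{\phi'}{N_2}.
\end{align*}
Let $F=\sqrt{X/\Delta}$, and let $f=4g(\delta(y+\xi))/M(\xi)$ be the pump normalized by
$\ip f\phi=4$. The real and imaginary parts of Eq.~(\ref{LL}) are then equivalent to
\begin{equation}
L_-Q=\phi-f-\dot\xi\phi'+\epsilon^2(N_1-\tfrac14Rf),\qquad
L_+P=N_2-\tfrac34\Gamma\phi',
\label{aux}
\end{equation}
together with the two scalar equations
\begin{equation}
FM(\xi)=4+\epsilon^2R,\qquad \Gamma=0 .
\label{red}
\end{equation}
The right-hand sides in Eq.~(\ref{aux}) are automatically orthogonal to the kernels.

We need these equations for three kinds of solutions only:
\begin{enumerate}
\item[(i)] steady states;
\item[(ii)] polynomials in an amplitude $A$, modulo $A^2$, with $\dot A=\lambda A$;
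\item[(iii)] polynomials in $A,A^*$, modulo quartic terms, with
$\dot A=i\Omega A+c_1A^2A^*$.
\end{enumerate}
Kind (ii) is the eigenvalue problem. Kind (iii) is the system that defines the Hopf
coefficient $c_1$. Functions of $\xi$ are Taylor expanded about its constant term $\xi_0$, and
$q=\delta\xi_0$. The decomposition (\ref{ansatz}) can be imposed uniquely, order by order,
because $\ip{U'}{\phi'}\ne0$.

In each case $\partial_z$ is a matrix acting on finitely many coefficients, so
$\epsilon\to0$ is a regular limit. We call ``data'' the number $q\in[-q_0,q_0]$, the other
coefficients of $\xi$, the coefficients of $\vartheta$, and $\lambda$ or $(\Omega,c_1)$. Let
the data range over any fixed bounded set. At $\epsilon=0$, Eq.~(\ref{aux}) is triangular:
it gives $Q$, and then $P$. The implicit function theorem therefore solves it in $C_b^2$
for small $\epsilon$. The nonconstant coefficients obey invertible linear equations, so
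they are unique. In this way $R$ and $\Gamma$ become smooth functions of $\epsilon^2$ and the
data. They have the following property:
\begin{quote}
(U) All their derivatives are bounded uniformly in $\delta\in(0,\delta_0]$, and every
derivative that involves $q$ is $\Oo(\delta)$.
\end{quote}
Indeed, $q$ and $\delta$ enter Eq.~(\ref{aux}) only through $f$, whose derivatives in the data
are uniformly bounded in $C_b$. Furthermore, with $f_0=2\sqrt2/\pi$,
\[
f(y)-f_0=\frac{f_0}{M}\int\left[g(\delta\xi+\delta y)-g(\delta\xi+\delta y')\right]\phi(y')\,dy' .
\]
Hence the derivatives of $f$ that involve $q$ are at most $C\delta(1+|y|)$. We differentiate
Eq.~(\ref{aux}) and invert its linearization in the space with weight $1+|y|$. By induction,
the same bound holds for such derivatives of $P$ and $Q$, since each source term contains a
factor differentiated in $q$. Pairing with $\phi$ or $\phi'$ gives (U).

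Integration by parts shows that $-m'/4$ is the covariance of $f'/f$ and $\phi'/\phi$ under the
probability density $f\phi/4$. Both functions decrease strictly, so $m'<0$. Also
$m'/\delta^2\to4(\ln g)''(q)$ as $\delta\to0$. Thus, with $\asymp$ denoting uniform two-sided
bounds,
\begin{equation}
-m'(\xi)\asymp\delta^2,\qquad |m|\asymp\delta|q|,\qquad \beta\equiv-m'(0)>0 .
\label{msize}
\end{equation}
Under the reflection $\xi\to-\xi$, $R$ is even and $\Gamma$ is odd. By (U) and
Eq.~(\ref{msize}), any coefficient of $R$ or $\Gamma$ that is odd in $q$ equals $m$ times a
function with uniformly bounded derivatives.

We now evaluate $R$ and $\Gamma$ at $\epsilon=0$. There
\[
W=w+\tfrac12\dot\xi\,y\phi,\qquad w=\vartheta\phi+w_0,\qquad w_0=L_-^{-1}(\phi-f),
\]
and substitution gives
\[
\Gamma=\ddot\xi+\dot\xi\left[1-\ip{\phi'}{\partial_\xi w_0}+\ip{y\phi^2\phi'-\phi''}{w}\right]
+\ip{\phi'}{\phi w^2-w}.
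\]
From $\partial_\xi f=f'-mf/4$ and $L_-(y\phi')=2y\phi^2\phi'-2\phi''$ we get
\[
\ip{\phi'}{\partial_\xi w_0}=-2-\tfrac12\ip{y\phi'}f-\tfrac m8\ip{y\phi}f,\qquad
\ip{y\phi^2\phi'-\phi''}w=-1-\tfrac12\ip{y\phi'}f .
\]
The last term of $\Gamma$ is affine in $\vartheta$, with slope
$\ip{L_-\phi'}{w_0}=-\ip{\phi'}f=m$. Let $f_o$ be the odd part of $f$, and $w_e$ the even part
of $w_0$. The odd part of $w_0$ is $-L_-^{-1}f_o$, so
\begin{gather}
\Gamma|_{\epsilon=0}=\ddot\xi+\left(2+\tfrac m8\ip{y\phi}f\right)\dot\xi+m\,(\vartheta-\Theta),
\label{G0}\\
\Theta=\frac{\ip{f_o}Z}{\ip{f_o}{\phi'}},\qquad Z=L_-^{-1}\left[\phi'(1-2\phi w_e)\right].
\nonumber
\end{gather}
In polynomially weighted norms, $f_o/(\delta q)$ and $w_e$ are smooth in $(q,\delta)$ and even
in each variable. At $\delta=0$ the first is a nonzero multiple of $y$, and the second does not
depend on $q$. Hence $\Theta$ is smooth and even in $q$ and in $\delta$, and
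$\partial_q\Theta=\Oo(\delta q)$.

We need $R$ only for $\xi\equiv0$. Then $P=P_s-\dot\vartheta\chi$, where
$L_+P_s=\phi w^2-w$, and
\[
R=\ddot\vartheta+\dot\vartheta\left[\ip\chi{2\phi^2w-\phi}-\ip\chi{2\phi^2w+\phi}\right]+R_s,
\qquad R_s=\ip{\phi+2\phi^2w}{P_s}+\ip\phi{w^3}.
\]
The bracket equals $2$. Since $L_+w=\phi-f-2\phi^2w$, we have
$\partial_\vartheta P_s=-w-L_+^{-1}f$. Using also $\ip{2\phi^3}{P_s}=-\ip\phi{\phi w^2-w}$, we
find $\partial_\vartheta R_s=-\ip{\phi+2\phi^2w}{L_+^{-1}f}$ and
$\partial_\vartheta^2R_s=\ip\phi f=4$. Thus, for a constant $R_F(\delta)$,
\begin{equation}
R|_{\epsilon=0,\,\xi=0}=\ddot\vartheta+2\dot\vartheta+2(\vartheta-\vartheta_F)^2+R_F .
\label{R0}
\end{equation}
The number that governs all three bifurcations is
\begin{equation}
\kappa=\vartheta_P-\vartheta_F,\qquad
\vartheta_F=\tfrac14\ip{\phi+2\phi^2w_0}{L_+^{-1}f},\qquad
\vartheta_P=\Theta|_{q=0}=\frac{\ip{f'}Z}{\ip{f'}{\phi'}},
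\label{kappa}
\end{equation}
where all functions are taken at $q=0$.

\subsection{Sign and limit of the coefficient $\kappa$}

At $q=0$, $f$ is even and positive, and $f'<0$ for $y>0$. We claim that
$\vartheta_F\le0<\vartheta_P$.

Put $h=f-\phi$ and $k=\ip h\chi=1-\frac12\ip f{(y\phi)'}$. The last scalar product equals
both $-\ip{f'}{y\phi}\ge0$ and $4+\ip f{y\phi'}\le4$, so $|k|\le1$. From
$\phi+2\phi^2w_0=\phi-h-L_+w_0$ we get
\[
4\vartheta_F=-1-\ip h{L_+^{-1}h}-\ip h{w_0}.
\]
The function $V=L_+^{-1}h+k\chi+w_0$ is orthogonal to $\phi$, and $L_+$ is nonnegative on such
functions~\cite{Weinstein}. Therefore
\[
0\le\ip{L_+V}V=-4\vartheta_F-1+k^2-2\|\phi w_0\|_{L^2}^2 ,
\]
which gives $\vartheta_F\le0$.

For $\vartheta_P>0$ it is enough to show that $Z<0$ for $y>0$. Write $t=\tanh y$, $T=1-t^2$ and
$w_0=\phi\,\psi(t)$. The conditions that define $w_0$ become
\[
\int_0^1\psi\,dt=0,\qquad \psi'(t)=\frac{j(t)}{(1-t^2)^2},\qquad
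j=\frac12\int_0^yf\phi\,dy-t .
\]
Since $f$ decreases, $\frac2\pi\arcsin t\le\frac12\int_0^yf\phi\le1$. With
$\arccos t\le\frac\pi2\sqrt{1-t}$, this gives
\begin{equation}
(1-t)-\sqrt{1-t}\le j\le1-t .
\label{jb}
\end{equation}
The equation for $Z$ integrates to $\phi^2\,\partial_y(Z/\phi)=2G-T$, where
$G=\int_t^14s(1-s^2)\psi\,ds$. We integrate by parts and use
$\psi(t)=\int_0^ts\psi'ds-\int_t^1(1-s)\psi'ds$, to obtain
\[
G=T^2\int_0^t\frac{s\,j\,ds}{(1-s^2)^2}
+\int_t^1\left[1-\frac{T^2(3+s)}{4(1+s)^2}\right]j\,ds
-T^2\int_t^1\frac{j\,ds}{4(1-s)} .
\]
The bracket is positive. We apply the upper bound of Eq.~(\ref{jb}) to the first two terms and
the lower bound to the third. For $0<t<1$ this yields
\[
\frac GT\le\frac{t^2}2+\left[\frac{1-t}{2(1+t)}-\frac{(1-t)^3}4\right]+\frac T4
=\frac12-\frac{(1-t)(t+t^3)}{4(1+t)}<\frac12 .
\]
So $Z/\phi$ decreases from its value $0$ at $y=0$, and the claim follows.

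Finally, $\kappa$ is smooth and even in $\delta$. At $\delta=0$ we have $f=f_0$ and
$L_+^{-1}f=f_0(1-\phi^2)$. Integrating and differentiating $L_-w_0=\phi-f_0$ gives, respectively,
\[
I_0\equiv\int(w_0+f_0)\,dy=\sqrt2\pi+\ip{\phi^2}{w_0},\qquad Z=-w_0'-y\phi .
\]
Using $2\phi^4-2\phi^2=L_-\phi^2+\phi^2$ in Eq.~(\ref{kappa}), we find
\[
\vartheta_F=\frac{f_0}4(4f_0-I_0)=\frac8{\pi^2}-\frac{I_0}{\sqrt2\pi},\qquad
\vartheta_P=\frac{\ip yZ}{\ip y{\phi'}}=\frac{\pi^2}4-\frac{I_0}{\sqrt2\pi}.
\]
The integral $I_0$ cancels in the difference, which proves Eq.~(\ref{kappa0}). In particular,
$\kappa$ is bounded away from zero on $[0,\delta_0]$.

\subsection{Equilibria and their spectra}

We let $\vartheta$ range over a large fixed interval. For steady states, Eq.~(\ref{G0}) and (U)
give $\Gamma=m\,[\vartheta-\Theta+\Oo(\epsilon^2)]$. The equation $\Gamma=0$ therefore has two
branches. One is $q=0$ with $\vartheta$ free, and consists of symmetric states. The other is
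\[
\vartheta=\vartheta_*(q)=\Theta+\Oo(\epsilon^2),\qquad
\vartheta_*'=\Oo\big((\delta+\epsilon^2)q\big).
\]
For $q\ne0$ its states are asymmetric, by uniqueness of the decomposition (\ref{ansatz}). All
these bounded solutions decay exponentially. This follows from the maximum principle, because
$|E|''\ge(\Delta-|E|^2)|E|-S$ and $|E|^2<\Delta/2$ away from the soliton.

On both branches $X=\Delta(4+\epsilon^2R)^2/M^2$. By Eq.~(\ref{R0}), the symmetric branch has
one nondegenerate fold, at $\vartheta_F+\Oo(\epsilon^2)$. Between the fold and the crossing point
$\vartheta_*(0)$, $R$ increases by $2\kappa^2+\Oo(\epsilon^2)$. This proves Eq.~(\ref{XFP}). On
the other branch $d\ln X/dq=-m/(2\delta)+\Oo(\epsilon^2q)$, which with Eq.~(\ref{msize}) proves
part (b). Along that branch $R$ varies by $\Oo(\delta+\epsilon^2)$, while
$M=\sqrt2\pi g(q)[1+\Oo(\delta^2)]$. Since $R_F(0)$ does not depend on $g$, Eq.~(\ref{Sc}) and the
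remark after it follow.

We turn to stability. As in Ref.~\cite{Rossi}, the linearization is a shifted Hamiltonian
operator, $\mathcal A=-1+\Delta\,\mathcal J\mathcal L$, with
\[
\mathcal J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
\mathcal L=\begin{pmatrix}L_++\Oo(\epsilon^2)&-2\epsilon UW\\
-2\epsilon UW&L_-+\Oo(\epsilon^2)\end{pmatrix}.
\]
At $\epsilon=0$, zero is an isolated eigenvalue of $\mathcal J\mathcal L$ of algebraic
multiplicity four, and the quadratic form of $\mathcal L$ is $H^1$-coercive on the complementary
spectral subspace~\cite{Weinstein}. The spectral projection depends continuously on the
potential, so the splitting and the coercivity persist for small $\epsilon$. The form is
conserved by the flow of $\mathcal J\mathcal L$. Hence $\|e^{z\mathcal A}\|\le Ce^{-z}$ on the
complement. Stability is thus decided by four eigenvalues, which by the Hamiltonian symmetry are
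$-1\pm\sigma_1$ and $-1\pm\sigma_2$.

The sum of the squares of the four small eigenvalues of $\mathcal J\mathcal L$ is analytic in the
potential and vanishes at $\epsilon=0$. It is even in the off-diagonal entry, as conjugation by
$\mathrm{diag}(1,-1)$ shows. It is therefore $\Oo(\epsilon^2)$, that is,
\begin{equation}
|\sigma_1^2+\sigma_2^2|\le C_0 .
\label{trace}
\end{equation}

To locate the eigenvalues we take $\lambda$ in a fixed disc. For large $\Delta$ the disc avoids the
essential spectrum $\{-1\pm i(\Delta+s^2):s\in\mathbb R\}$, so bounded eigenfunctions decay. For
solutions of kind (ii), let $\vartheta_1,\xi_1$ be the coefficients of $A$ in $\vartheta,\xi$. Let
$R_1\vartheta_1+R_2\xi_1$ and $\Gamma_1\vartheta_1+\Gamma_2\xi_1$ be those in $R$ and $\Gamma$. The
functions $R_2$ and $\Gamma_1$ are odd in $q$. With $\nu=\lambda^2+2\lambda$, Eqs.~(\ref{G0}),
(\ref{R0}) and (U) give
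\begin{align*}
R_1&=\nu+4(\vartheta-\vartheta_F)+\Oo(|m|+\epsilon^2), & R_2&=\Oo(m),\\
\Gamma_2&=\nu+\Gamma_2(0)+\lambda\,\Oo(m^2+\epsilon^2), & \Gamma_1&=m\,[1+\Oo(\epsilon^2)].
\end{align*}
Here $\Gamma_2(0)$ is the $\xi$-derivative of the steady $\Gamma$. We linearize Eq.~(\ref{red})
and use $FM'=m[1+\Oo(\epsilon^2)]$. The eigenvalues in the disc are then exactly the zeros of the
analytic function
\begin{equation}
d(\lambda)=R_1\Gamma_2+\Gamma_1\left(\epsilon^{-2}FM'-R_2\right)
=R_1\Gamma_2+\mu^2[1+\Oo(\epsilon^2)].
\label{det}
\end{equation}

Suppose that a state has no eigenvalue with $\re\lambda>0$. Then $|\re\sigma_j|\le1$, and
Eq.~(\ref{trace}) gives $|\sigma_1|^2+|\sigma_2|^2\le4+C_0$. On the corresponding disc
$R_1\Gamma_2$ is bounded, so $d$ has no zeros there once $|\mu|$ exceeds a large constant $K$.
Hence all states with $|\mu|\ge K$ are unstable.

The states with $|\mu|\le K$ form a connected set. On it, $d$ is within $\Oo(\epsilon)$ of a monic
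quartic with bounded coefficients, so no eigenvalue crosses a large fixed circle. At the symmetric
state $\vartheta=\vartheta_P+1$ the quartic is $(\nu+4\kappa+4)(\nu-\beta)$, which has four well
separated roots. All four eigenvalues thus lie inside the circle at that state, and hence on the
whole set.

On the symmetric branch $d=R_1\Gamma_2$. Each factor has the form
$\lambda[\lambda+2+\Oo(\epsilon^2)]+c$ with $c$ real. Its zeros lie in $\re\lambda<0$ if $c>0$,
and one of them lies in $\re\lambda>0$ if $c<0$. This follows from the implicit function theorem
for small $c$, and from Rouch\'e's theorem otherwise. The two constants are
\[
R_1(0)=\partial_\vartheta R,\qquad
\Gamma_2(0)=-\beta\,[\vartheta-\vartheta_*(0)]\,[1+\Oo(\epsilon^2)].
\]
Because $\kappa>0$, both are positive exactly between the fold and the crossing point.

On the asymmetric branch $\Gamma_2(0)=-\delta\vartheta_*'\,\Gamma_1(0)=\Oo(m^2)$. For
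$|\mu|\le K$ we therefore have
\begin{equation}
d(\lambda)=p(\lambda)+\Oo(\epsilon),\qquad p=\nu^2+4\kappa\nu+\mu^2,\qquad
d(0)=\mu^2[1+\Oo(\epsilon^2)].
\label{quartic}
\end{equation}
For small $\mu\ne0$ the zero near the origin is real and close in ratio to $-\mu^2/(8\kappa)$,
and the other three have negative real parts. For $\mu\ne0$, $p$ has an imaginary root $i\Omega$
only if
\begin{equation}
\Omega^2=2\kappa,\qquad \mu^2=4\kappa(\kappa+2).
\label{hopf}
\end{equation}
There its roots are $\pm i\Omega$ and $-2\pm i\Omega$, and
$d\,\re\lambda/d(\mu^2)=1/[8(1+\Omega^2)]>0$. If the branch comes near this value of $\mu$, then
$\epsilon=\Oo(\delta)$ and $|dq/d\mu|\asymp\epsilon/\delta$, by Eq.~(\ref{msize}). By (U), the
error in $d=p+\Oo(\epsilon)$ then has a $\mu$-derivative of size $\Oo(\epsilon)$ as well. So
there is a single, transversal crossing by a simple pair of eigenvalues. Since
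$|\mu|\asymp|q|\sqrt\Delta/T_0$, the crossing is reached when $T_0/\sqrt\Delta$ is small enough.
This proves the stability statements for the steady states in Result 2.

\subsection{Local dynamics}

At $X_P$ we have $R_1(0)\ne0$, and the four eigenvalues are $0$, $-2$ and the two zeros of $R_1$.
The center manifold is thus one-dimensional. By reflection symmetry the flow on it is
$\dot\xi=c_0(X)\xi+c_3\xi^3+\dots$, as in Ref.~\cite{Rossi}. Here $c_0$ is the small zero of
$\Gamma_2$. At $X_P$ we have $d\ln X/d\vartheta=2\kappa\epsilon^2[1+\Oo(\epsilon^2)]$, and
Eq.~(\ref{Xq}) fixes the ratio $c_3/c_0'$. Up to factors $1+\Oo(\epsilon^2)$, we obtain
\begin{equation}
c_0'(X_P)=\frac{\beta\Delta^2}{4\kappa X_P}>0,\qquad
c_3=-\frac{\beta^2\Delta^2}{16\kappa}<0 .
\end{equation}
The pitchfork is therefore supercritical, and part (a) is complete.

At the Hopf point we use solutions of kind (iii). Write $\vartheta=\vartheta_*+a$ and
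$\xi=\xi_0+\epsilon\zeta$, where $a$ and $\zeta$ have no constant term. Here
$\delta|q|=\Oo(\epsilon)$. Hence $\vartheta_*$ and $\Theta$ equal $\vartheta_P+\Oo(\epsilon)$,
while $m'$ and $FM''$ equal $-\beta+\Oo(\epsilon)$. By (U), $R$ is given by Eq.~(\ref{R0}) up to
$\Oo(\epsilon)$. We subtract the steady equations from Eq.~(\ref{red}), and divide by $\epsilon^2$
and $\epsilon$, respectively. With $b=\beta/4$, the outcome is, coefficient by coefficient,
\begin{equation}
\begin{aligned}
\ddot a+2\dot a+4\kappa a-\mu\zeta+2a^2+2b\zeta^2&=\Oo(\epsilon),\\
\ddot\zeta+2\dot\zeta+\mu a-4b\,a\zeta&=\Oo(\epsilon).
\end{aligned}
\label{nf}
\end{equation}
We normalize the coefficients of $A$ and $A^2A^*$ in $a$ to be $1$ and $0$. The other coefficients
and $c_1$ then solve successive linear systems. These are invertible in the limit, because $i\Omega$
is a simple root of $p$, while $0$, $2i\Omega$ and $3i\Omega$ are not roots. So $c_1$ is within
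$\Oo(\epsilon)$ of its value for Eq.~(\ref{nf}) with zero right-hand sides and with the parameters
(\ref{hopf}).

For $\mathbf a=(a,\zeta)^T$, that system reads
$\mathsf K(\partial_z)\mathbf a+B(\mathbf a,\mathbf a)=0$, where
\[
\mathsf K(\lambda)=\begin{pmatrix}\nu+4\kappa&-\mu\\-\mu&-\nu\end{pmatrix},\qquad
B(\mathbf a,\mathbf a)=\nabla\left(\tfrac23a^3+2b\,a\zeta^2\right),
\]
and $B$ is symmetric and bilinear. Put $\omega=i\Omega$, so that
$p(\lambda)=(\lambda^2-\omega^2)[(\lambda+2)^2-\omega^2]$. The kernel of $\mathsf K(\omega)$ is
spanned by $\mathbf v=(1,r)^T$, with $\mu r=\omega(2-\omega)$ and $r^2=(\omega-2)/(\omega+2)$. The
coefficients of $AA^*$ and $A^2$ in $\mathbf a$ are $-2\mathsf K(0)^{-1}B(\mathbf v,\mathbf v^*)$
and $-\mathsf K(2\omega)^{-1}B(\mathbf v,\mathbf v)$. Multiplying the equation at order $A^2A^*$ by
$\mathbf v^T$ gives
\[
c_1\,\mathbf v^T\mathsf K'(\omega)\mathbf v=4Y(0)+2Y(2\omega),\qquad
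Y(\lambda)=B(\mathbf v,\mathbf v^*)^T\,\mathsf K(\lambda)^{-1}B(\mathbf v,\mathbf v).
\]
Here $\mathbf v^T\mathsf K'(\omega)\mathbf v=8(1+\omega)/(2+\omega)$,
$B(\mathbf v,\mathbf v)=2(1+br^2,\,2br)^T$ and
$B(\mathbf v,\mathbf v^*)=2(1+b,\,2b\,\re r)^T$. The function $Y$ factors as
\[
Y(\lambda)=\frac{4\,[2(1+b)+(1+3b)\omega]\,[(1-b)\nu+4b\,\omega(\omega-1)]}{(\omega+2)\,p(\lambda)},
\]
and so
\[
c_1=\frac{4\,[2(1+b)+(1+3b)\omega]\,[(1+18b)\omega^2-(1+8b)\omega-2-8b]}
{3\,\omega\,(1+\omega)(\omega^2-4)(2+3\omega)} .
\]
Its real part is
\begin{equation}
\re c_1=-\,\frac{4\left[4+12b+(5+63b+24b^2)\,\Omega^2+(1+21b+54b^2)\,\Omega^4\right]}
{(1+\Omega^2)(4+\Omega^2)(4+9\Omega^2)} .
\end{equation}
This is negative for all $b\ge0$, uniformly for $\delta\le\delta_0$. The Hopf bifurcation of
Eq.~(\ref{LL}) is therefore supercritical for large $\Delta$. The periodic solutions that exist just
above $X_H$ are orbitally stable, and they are asymmetric because they lie close to an asymmetric
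steady state. This completes the proof of Result 2.

\section{Conclusions \& Future Challenges}
\label{secConclusion}

We have proved temporal SSB for the pulse-pumped LL equation in two regimes. For short pulses, a
pitchfork loop exists because the intensity of one solution of the unpumped equation is not monotone.
At large detuning, the fold and the pitchfork coincide in first-order perturbation theory and are
separated at the next order by the coefficient $\kappa$. Its positivity, which holds for every
admissible pulse shape and width, opens a window of stable asymmetric states. A supercritical Hopf
bifurcation closes that window at an explicit pump slope, even for a perfectly synchronous pump.

Several questions remain. We have not made explicit how small $T_0$, or how large $\Delta$, must be.
The pair $(\Delta,T_0)=(0.92,2.3)$ would probably require a computer-assisted proof. In Result 1 we
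have not determined the stability of the asymmetric states, nor shown that the two bifurcation points
are nondegenerate, and we do not claim that the bound $2/\sqrt5$ is sharp. Finally, our Hopf point
lies on the asymmetric branch. The one found in Ref.~\cite{Rossi} lies on the symmetric branch at
higher power, and it still lacks an analytical treatment.

\end{document}
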